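\documentclass[11pt]{article}

\usepackage[top=59pt,bottom=59pt,left=62pt,right=69pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Nat}{\mathbf{N}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\LV}{\mathcal{V}}
\newcommand{\LF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\Com}{\mathit{Com}}
\newcommand{\id}{\mathit{id}}
\newcommand{\den}[1]{\llbracket #1 \rrbracket}
\newcommand{\ret}{\textbf{return}\;}
\newcommand{\fix}{\textbf{fix}}
\newcommand{\letin}[3]{\textbf{let}\;#1 \Rightarrow #2\;\textbf{in}\;#3}
\newcommand{\caseof}[1]{\textbf{case}\;#1\;\textbf{of}\;\{Z \Rightarrow M;\, S(x) \Rightarrow N\}}
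\newcommand{\step}{\rightarrowtail}
\newcommand{\below}{\preccurlyeq}
\newcommand{\dbelow}{\curlyeqprec}

\title{Congruence of Behavioural Equivalence via Induction on Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simpson and Voorneveld use a modal logic to define an equivalence and a preorder on programs in a typed call-by-value language with recursion and algebraic effects. Their main theorem states that both relations are compatible with the language whenever the modalities are \emph{Scott-open} and \emph{decomposable}. Its proof passes through relators, applicative bisimilarity and Howe's method. We give a short direct proof, under the same hypotheses, that uses none of these. We show, by induction on the type of a variable, that substituting related values for it yields related programs. One argument covers both the equivalence and the preorder. It also applies directly to the \emph{pure} behavioural logic, for which Simpson and Voorneveld reported knowing no direct proof.
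\end{abstract}

\section{Introduction}\label{sec:intro}

An equivalence between programs is most useful when it allows one part of a program to be exchanged for an equivalent part. In a higher-order language this \emph{congruence} property is seldom evident from the definition. Functions are typically compared by applying them to the same argument, whereas a surrounding program can copy a function, call it repeatedly, and pass it arguments that mention the function itself.

Simpson and Voorneveld~\cite{SV} study this question for call-by-value PCF with algebraic effects. They compare programs by the formulas they satisfy in an infinitary logic, whose modalities describe the effects. The full logic induces an equivalence, and its negation-free fragment induces a preorder. Their main theorem (Theorem~\ref{thm:main} below) gives two conditions on the modalities under which every construct of the language preserves both relations. The conditions hold for errors, nondeterminism, probabilistic choice, global store and input/output.

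The proof in~\cite{SV} is indirect. A relator is constructed from the modalities and shown to satisfy a list of laws. The logical relations between programs are identified with the applicative similarity and bisimilarity of this relator. Howe's method~\cite{Howe} is then applied, in the form developed by Dal Lago, Gavazzo and Levy~\cite{DGL}, with a further transitive-closure argument for the symmetric relation. The purpose of this paper is to replace all of these stages by a direct argument.

\paragraph{The idea}
Suppose that $V \sqsubseteq W$ are functions of type $\rho \to \rho'$, and that we wish to show $M[V/x] \sqsubseteq M[W/x]$. Run the two programs side by side. They take the same steps until they reach a call $x\,U$, with some stack $K$ awaiting its result. We then change $V$ into $W$ in two moves:
\[
(K[V/x],\; V\,U[V/x]) \quad\leadsto\quad (K[W/x],\; V\,U[W/x]) \quad\leadsto\quad (K[W/x],\; W\,U[W/x]) \enspace .
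\]
The first move is justified by induction on the length of evaluation, since both configurations enter the body of $V$. This is the device familiar from proofs of context lemmas~\cite{Milner,AO,MT}. The second move places two related computations under the same stack. Under call-by-value, the stack may use the returned value in any way, so we appear to need the very property being proved. However, we need it only for values of type $\rho'$, which is \emph{smaller} than $\rho \to \rho'$. An induction on types therefore removes the circularity.

\medskip

Sections~\ref{sec:language}--\ref{sec:equivalence} recall the definitions of~\cite{SV} and state the theorem. They also prove the three routine lemmas that we need, so that no result of~\cite{SV} is assumed. Section~\ref{sec:proof} contains the proof. In Section~\ref{sec:pure}, we show that it applies equally to the pure behavioural logic. Section~\ref{sec:discussion} discusses earlier work and the limits of the method.

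\section{The programming language}\label{sec:language}

Fix a signature $\Sigma$ of effect operations. Every term has an \emph{aspect}: it is a value or a computation.
\begin{align*}
\textbf{Types:} && \tau,\rho ::= {}& \One \mid \Nat \mid \rho \to \tau \\
\textbf{Values:} && U,V,W,F ::= {}& {*} \mid Z \mid S(V) \mid \lambda x{:}\tau.\,M \mid x \\
\textbf{Computations:} && M,N,P ::= {}& V\,W \mid \ret V \mid \letin{M}{x}{N} \mid \fix(F) \\
&& \mid {}& \caseof{V} \\
&& \mid {}& \sigma(M_0,\dots,M_{m-1}) \mid \sigma(F) \mid \sigma(V;M_0,\dots,M_{m-1}) \mid \sigma(V;F)
\end{align*}
The last line gives the \emph{operation terms}. The arity of $\sigma \in \Sigma$ determines which of the four forms it takes, and the number $m$. Such a term has type $\tau$ when $M_i : \tau$, $F : \Nat \to \tau$ and $V : \Nat$. The term $\fix(F)$ has type $\rho \to \tau$ when $F : (\rho \to \tau) \to (\rho \to \tau)$. The other typing rules are the usual simply typed ones, and all terms are assumed well typed. We write $\Val(\tau)$ and $\Com(\tau)$ for the closed values and computations of type $\tau$, and $\overline{n}$ for the numeral $S^n(Z)$.

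It is convenient to treat the four forms of operation term uniformly. Each has a \emph{label} $\ell$ and a family $(M_i)_i$ of \emph{continuations}. The label is $\sigma$ in the first two forms, and is $\sigma_k$ in the last two when $V = \overline{k}$. The continuations are the displayed $M_i$, or the applications $M_i := F\,\overline{i}$ for $i \in \mathbb{N}$.

\emph{Stacks} are given by $K ::= \id \mid K \circ (\letin{(-)}{x}{N})$, and $K\{M\}$ is the computation obtained by wrapping $M$ in the frames of $K$. A \emph{configuration} is a pair $(K,M)$; its type is that of $K\{M\}$. Configurations reduce as follows.
\begin{align*}
(K,\, (\lambda x.\,M)\,V) &\step (K,\, M[V/x]) \\
(K,\, \caseof{Z}) &\step (K,\, M) \\
(K,\, \caseof{S(V)}) &\step (K,\, N[V/x]) \\
(K,\, \fix(F)) &\step (K,\, \ret \lambda x.\, \letin{F\,F'}{w}{w\,x}) \\
(K,\, \letin{M}{x}{N}) &\step (K \circ (\letin{(-)}{x}{N}),\, M) \\
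(K \circ (\letin{(-)}{x}{N}),\, \ret V) &\step (K,\, N[V/x])
\end{align*}
Here $F'$ abbreviates $\lambda y.\, \letin{\fix(F)}{z}{z\,y}$. We use these rules on open configurations too. They are stable under substitution of values for variables.

The set $TX$ of \emph{effect trees} over $X$ consists of the possibly infinite trees built from leaves $\bot$, leaves in $X$, and nodes $\ell(t_i)_i$ with one child for each continuation of $\ell$. We write $t \leq t'$ if $t$ results from replacing subtrees of $t'$ by $\bot$. Ascending chains have suprema in this order. For $f : X \to TY$, let $t \star f$ be the result of replacing each leaf $a \in X$ of $t$ by $f(a)$. This operation is associative, and is monotone and continuous in $t$. It factors as $t \star f = \mu(Tf(t))$, where $Tf$ relabels leaves and $\mu : TTY \to TY$ flattens a tree of trees.

A closed configuration of type $\tau$ evaluates to the tree $|K,M| := \bigsqcup_n |K,M|_n$ over $\Val(\tau)$, where $|K,M|_0 := \bot$ and
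\[
|K,M|_{n+1} := \begin{cases}
V & \text{if } (K,M) = (\id, \ret V), \\
|K',M'|_n & \text{if } (K,M) \step (K',M'), \\
\ell(|K,M_i|_n)_i & \text{if $M$ is an operation term with label $\ell$ and continuations $M_i$.}
\end{cases}
\]
Exactly one of these cases applies. Taking suprema, the same equations hold without the subscripts. We put $|M| := |\id,M|$. Since $(\id, K\{M\})$ reduces to $(K,M)$, we have $|K\{M\}| = |K,M|$.

\begin{lemma}\label{lem:stack}
For a closed configuration $(K,M)$, we have $|K,M| = |M| \star k$, where $k(U) := |K, \ret U|$.
\end{lemma}

\begin{proof}
Write $KK'$ for $K$ with the frames of $K'$ pushed on top. We show, by induction on $n$, that all suitably typed $(K',M)$ satisfy
\[
|KK',M|_n \leq |K',M| \star k \qquad\text{and}\qquad |K',M|_n \star k \leq |KK',M| \enspace .
\]
For $n = 0$, both left-hand sides are $\bot$. Let $n > 0$. If $(K',M) = (\id,\ret U)$, both right-hand sides equal $k(U)$, and both left-hand sides are at most $k(U)$. Otherwise, $(K',M)$ and $(KK',M)$ take the same step or produce the same node, leaving $K$ untouched, and the induction hypothesis applies to their successors. Now put $K' = \id$ and take suprema.
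\end{proof}

\section{The logic and its modalities}\label{sec:logic}

Fix a set $\Obs$ of \emph{modalities}, each $o \in \Obs$ being equipped with a set $\den{o} \subseteq T\One$ of trees over $\{*\}$. For $t \in TX$ and $A \subseteq X$, the tree $t[\in A] \in T\One$ is obtained by changing the leaves in $A$ to $*$ and all other leaves to $\bot$. It depends monotonically and continuously on $t$. We write
\[
o(A) := \{\, t \in TX \mid t[\in A] \in \den{o} \,\} \enspace .
\]

\begin{definition}[The logics $\LV$ and $\LV^+$]
The logic $\LV$ has value formulas $\phi,\psi$ and computation formulas $\Phi$ at each type. They are generated inductively by negation, set-indexed conjunction and disjunction, and the following three kinds of \emph{basic} formula.
\begin{align*}
V \models \{n\} \;&\Leftrightarrow\; V = \overline{n} && \text{($V$ of type $\Nat$)} \\
V \models (U \mapsto \Phi) \;&\Leftrightarrow\; V\,U \models \Phi && \text{($V$ of type $\rho \to \tau$, and $U \in \Val(\rho)$)} \\
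M \models o\,\phi \;&\Leftrightarrow\; |M| \in o(\den{\phi}) && \text{($M$ and $\phi$ of the same type)}
\end{align*}
Here $\den{\phi}$ is the set of closed values satisfying $\phi$, and the connectives have their classical meaning. The logic $\LV^+$ consists of the formulas in which negation does not occur.
\end{definition}

\noindent
Note that the formulas satisfied by a computation depend only on its tree.

For closed terms $E,E'$ of the same type and aspect, $E \sqsubseteq_{\LL} E'$ means that $E'$ satisfies every formula of the logic $\LL$ that $E$ satisfies. The induced equivalence is written $\equiv_{\LL}$. Because of negation, $\sqsubseteq_{\LV}$ is symmetric, and so equals $\equiv_{\LV}$. We treat the two logics together: \emph{from now on, $\LL$ is either $\LV$ or $\LV^+$, all formulas belong to $\LL$, and $\sqsubseteq$ stands for $\sqsubseteq_{\LL}$.}

\begin{lemma}\label{lem:define}
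Every $\sqsubseteq$-upwards closed set $A \subseteq \Val(\tau)$ equals $\den{\psi}$ for some formula $\psi$.
\end{lemma}

\begin{proof}
If $U \in A$ and $U' \notin A$ then $U \not\sqsubseteq U'$, so we can choose a formula $\phi_{U,U'}$ true of $U$ and false of $U'$. Take $\psi := \bigvee_{U \in A} \bigwedge_{U' \notin A} \phi_{U,U'}$.
\end{proof}

\begin{lemma}\label{lem:apply}
For $V,W \in \Val(\rho \to \rho')$, we have $V \sqsubseteq W$ if and only if $V\,U \sqsubseteq W\,U$ for all $U \in \Val(\rho)$.
\end{lemma}

\begin{proof}
($\Rightarrow$) Use the formulas $(U \mapsto \Phi)$.
($\Leftarrow$) Every basic formula true of $V$ is true of $W$. This property is preserved by conjunction and disjunction, which settles the case $\LL = \LV^+$. For $\LL = \LV$ the hypothesis is symmetric, so $V$ and $W$ agree on basic formulas, and hence on all formulas.
\end{proof}

\section{Behavioural equivalence}\label{sec:equivalence}

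The \emph{open extension} $\mathcal{R}^\circ$ of a relation on closed terms relates two terms in context $\Gamma$ if $\mathcal{R}$ relates their instances under each substitution of closed values for $\Gamma$. A relation on open terms is \emph{compatible} if it relates each variable to itself and is preserved by each term constructor. The latter means that two terms with the same outermost constructor are related whenever their corresponding immediate subterms are, the context being extended by the bound variable where there is one.

Here is the result to be proved. Its two hypotheses are defined immediately afterwards.

\begin{theorem}[{\cite[Theorem 1]{SV}}]\label{thm:main}
Let $\Obs$ be decomposable, and let all its modalities be Scott-open. Then $\equiv_{\LV}$, $\sqsubseteq_{\LV^+}$ and $\equiv_{\LV^+}$ have compatible open extensions.
\end{theorem}

\begin{definition}[Scott-openness]
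A modality $o$ is \emph{Scott-open} if $\den{o}$ is upwards closed under $\leq$, and every ascending chain whose supremum lies in $\den{o}$ has a member in $\den{o}$.
\end{definition}

Call a subset of $T\One$ a \emph{test} if it is built from the sets $o(\{*\}) = \den{o}$ and $o(\emptyset)$, for $o \in \Obs$, by unions and intersections. In the terminology of~\cite{SV}, the tests are the denotations of the positive computation formulas of type $\One$.

\begin{definition}[Decomposability]
For $t,t' \in T\One$, write $t \below t'$ if every test containing $t$ contains $t'$. For $r,r' \in TT\One$, write $r \dbelow r'$ if $r \in o(D)$ implies $r' \in o(D)$, for all $o \in \Obs$ and all tests $D$. The set $\Obs$ is \emph{decomposable} if $r \dbelow r'$ always implies $\mu r \below \mu r'$.
\end{definition}

We assume the hypotheses of Theorem~\ref{thm:main} in the rest of the paper. To check $t \below t'$, it clearly suffices to consider the generating tests $o(\{*\})$ and $o(\emptyset)$. By upwards closure, therefore,
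\begin{equation}\label{eq:order}
t \leq t' \quad\text{implies}\quad t \below t' \enspace .
\end{equation}
For a tree $t$ of values and a value formula $\phi$, we abbreviate $t[\in \den{\phi}]$ to $t^\phi$. Then $|M|^\phi \in o(\{*\})$ says that $M \models o\,\phi$, and $|M|^\phi \in o(\emptyset)$ says that $M \models o\,(\bigvee \emptyset)$. Hence
\begin{equation}\label{eq:observe}
M \sqsubseteq N \quad\text{implies}\quad |M|^\phi \below |N|^\phi \enspace .
\end{equation}

\section{Substitutivity}\label{sec:proof}

In this section, we prove Theorem~\ref{thm:main} by establishing the following property at all types. When $x$ is the only variable that may be free in a term or stack $E$, we write $E[V]$ for $E[V/x]$.

\begin{definition}[Substitutivity]
A type $\tau$ is \emph{substitutive} if $E[V] \sqsubseteq E[W]$ for all $V \sqsubseteq W$ in $\Val(\tau)$ and all terms $x : \tau \vdash E$, of any type and aspect.
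\end{definition}

Decomposability is used in just two places: once for effect operations, and once for stacks.

\begin{lemma}\label{lem:node}
If $t_i \below t_i'$ for all $i$, then $\ell(t_i)_i \below \ell(t_i')_i$.
\end{lemma}

\begin{proof}
Let $r \in TT\One$ be the single node $\ell$ whose children are leaves labelled by the trees $t_i$. Define $r'$ likewise from the $t_i'$. For every test $D$ we have $r[\in D] \leq r'[\in D]$. So $r \dbelow r'$ by upwards closure, and $\mu r \below \mu r'$ by decomposability.
\end{proof}

\begin{lemma}\label{lem:sequence}
Suppose that $\tau$ is substitutive, and that $M \sqsubseteq N$ in $\Com(\tau)$. Then $|K,M|^\phi \below |K,N|^\phi$ for every closed stack $K$ and value formula $\phi$ of suitable types.
\end{lemma}

\begin{proof}
Define $f : \Val(\tau) \to T\One$ by $f(U) := |K\{\ret U\}|^\phi$, and put $r := Tf(|M|)$ and $r' := Tf(|N|)$. By Lemma~\ref{lem:stack}, $\mu r = |K,M|^\phi$ and $\mu r' = |K,N|^\phi$. It thus suffices to show $r \dbelow r'$.

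If $U \sqsubseteq U'$, then $K\{\ret U\} \sqsubseteq K\{\ret U'\}$ by substitutivity, and so $f(U) \below f(U')$ by~\eqref{eq:observe}. Hence, for any test $D$, the set $f^{-1}(D)$ is $\sqsubseteq$-upwards closed. By Lemma~\ref{lem:define} it has the form $\den{\psi}$. For every $o \in \Obs$, we obtain
\[
r \in o(D) \;\Leftrightarrow\; M \models o\,\psi \;\Rightarrow\; N \models o\,\psi \;\Leftrightarrow\; r' \in o(D) \enspace . \qedhere
\]
\end{proof}

The next lemma carries out the side-by-side evaluation described in the introduction.

\begin{lemma}[Key Lemma]\label{lem:key}
Let $V \sqsubseteq W$ in $\Val(\rho \to \rho')$, where $\rho'$ is substitutive. Let $\phi$ be a value formula of type $\tau$ such that $U[V] \models \phi$ implies $U[W] \models \phi$, for all values $x : \rho \to \rho' \vdash U : \tau$. Then, for all $n$ and all configurations $(K,M)$ of type $\tau$ in context $x : \rho \to \rho'$,
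\[
|K[V],\, M[V]|_n^\phi \;\below\; |K[W],\, M[W]|^\phi \enspace .
\]
\end{lemma}

\begin{proof}
We use induction on $n$. For $n = 0$, the left-hand side is $\bot$, and~\eqref{eq:order} applies. Consider $n+1$. In the given context, each value of type $\Nat$ is a numeral, and each value of function type is an abstraction or is $x$. So one of the following four cases holds.
\begin{enumerate}
\item $(K,M) = (\id, \ret U)$. Each side is a leaf, $*$ or $\bot$. If the left is $*$ then so is the right, by the assumption on $\phi$. Apply~\eqref{eq:order}.

\item $(K,M) \step (K',M')$. Both instances take the corresponding step. Apply the induction hypothesis to $(K',M')$.

\item $M$ is an operation term with label $\ell$ and continuations $M_i$. Both sides have root $\ell$. Apply the induction hypothesis to each $(K,M_i)$, and then Lemma~\ref{lem:node}.

\item $M = x\,U$. Write $V = \lambda y.\,P$. As $V$ is closed, $x$ is not free in $P$. Therefore
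\begin{align*}
|K[V],\, V\,U[V]|_{n+1}^\phi
  &= |K[V],\, P[U[V]/y]|_n^\phi \\
  &\below |K[W],\, P[U[W]/y]|^\phi && \text{(induction hypothesis for $(K,P[U/y])$)} \\
  &= |K[W],\, V\,U[W]|^\phi \\
  &\below |K[W],\, W\,U[W]|^\phi && \text{(Lemma~\ref{lem:sequence} at type $\rho'$).}
\end{align*}
The last step uses $V\,U[W] \sqsubseteq W\,U[W]$, which holds by Lemma~\ref{lem:apply}. \qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{prop:subst}
Every type is substitutive.
\end{proposition}

\begin{proof}
We use induction on the type. At $\One$ and $\Nat$, the relation $V \sqsubseteq W$ forces $V = W$, so there is nothing to prove. For $\rho \to \rho'$, we may assume that $\rho'$ is substitutive. We show, by induction on formulas $\theta$ of any type and aspect, that
\[
E[V] \models \theta \quad\text{implies}\quad E[W] \models \theta \enspace ,
\]
for all $V \sqsubseteq W$ in $\Val(\rho \to \rho')$ and all terms $x : \rho \to \rho' \vdash E$ of the type and aspect of $\theta$.
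\begin{enumerate}
\item Conjunctions and disjunctions are immediate. Negation occurs only if $\LL = \LV$. In that case $W \sqsubseteq V$ also holds, and we apply the induction hypothesis with $V$ and $W$ exchanged.

\item If $\theta = \{n\}$, then $E$ is a numeral, so $E[V] = E[W]$.

\item If $\theta = (U \mapsto \Phi)$, apply the induction hypothesis for $\Phi$ to the computation $E\,U$.

\item If $\theta = o\,\phi$, suppose that $|E[V]|^\phi \in \den{o}$. By Scott-openness, $|\id, E[V]|_n^\phi \in \den{o}$ for some $n$. The induction hypothesis for $\phi$ supplies the assumption on $\phi$ in Lemma~\ref{lem:key}. Since $\den{o}$ is a test, that lemma gives $|E[W]|^\phi \in \den{o}$. \qedhere
\end{enumerate}
\end{proof}

It remains to pass from values to arbitrary subterms, which we do by turning computations into abstractions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $\sqsubseteq^\circ$ is compatible. After substituting closed values for the ambient context, the rule for variables is an instance of reflexivity. For the other rules, we are given closed terms $E,E'$ with the same outermost constructor, whose corresponding immediate subterms are related by $\sqsubseteq^\circ$. We must show $E \sqsubseteq E'$.

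If $E$ and $E'$ are abstractions, this follows from Lemma~\ref{lem:apply}, because $|(\lambda y.\,M)\,U| = |M[U/y]|$.

Otherwise, we modify the immediate subterms of $E$ and $E'$ that are computations, if there are any. A subterm $N$ under a binder $y$ is replaced by $(\lambda y.\,N)\,y$. Any other such subterm $M$ is replaced by $(\lambda z{:}\One.\,M)\,{*}$. This leaves the trees of $E$ and $E'$ unchanged. For \textbf{case} and operation terms, that is clear from the evaluation rules. For \textbf{let}, it follows from the equation $|\letin{M}{y}{N}| = |M| \star (U \mapsto |N[U/y]|)$, which is an instance of Lemma~\ref{lem:stack}.

The two terms now have the form $C[V_1/x_1,\dots,V_k/x_k]$ and $C[W_1/x_1,\dots,W_k/x_k]$, for a single term $C$ and closed values $V_i, W_i$. For example, in the case of \textbf{let}, the term $C$ is $\letin{x_1\,{*}}{y}{x_2\,y}$. Each pair satisfies $V_i \sqsubseteq W_i$, either by hypothesis or by the case of abstractions. Changing one value at a time, Proposition~\ref{prop:subst} and transitivity give $E \sqsubseteq E'$.

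Taking $\LL = \LV$ and $\LL = \LV^+$ proves the theorem for $\equiv_{\LV}$ and $\sqsubseteq_{\LV^+}$. The claim for $\equiv_{\LV^+}$ follows, since compatibility is preserved by converses and intersections.
\end{proof}

\section{The pure logic}\label{sec:pure}

The \emph{pure} logics $\LF$ and $\LF^+$ of~\cite[Section 8]{SV} are obtained from $\LV$ and $\LV^+$ by replacing the basic formulas $(U \mapsto \Phi)$ with formulas $(\psi \mapsto \Phi)$, where
\[
V \models (\psi \mapsto \Phi) \quad\Leftrightarrow\quad V\,U \models \Phi \text{ for all } U \in \den{\psi} \enspace .
\]
Simpson and Voorneveld deduce the result below from Theorem~\ref{thm:main} by translating between the logics. They remark that they know of no proof avoiding $\LV$, the obstacle being general recursion. The argument of Section~\ref{sec:proof} provides one.

\begin{theorem}\label{thm:pure}
Under the hypotheses of Theorem~\ref{thm:main}, the relations $\equiv_{\LF}$, $\sqsubseteq_{\LF^+}$ and $\equiv_{\LF^+}$ have compatible open extensions.
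\end{theorem}

\begin{proof}
Repeat the proof with $\LL = \LF$ or $\LL = \LF^+$. The form of the basic formulas at function types matters only in Lemma~\ref{lem:apply} and in case~3 of Proposition~\ref{prop:subst}. In that case, for $\theta = (\psi \mapsto \Phi)$, apply the induction hypothesis for $\Phi$ to $E\,U$, for each $U \in \den{\psi}$. The proof of Lemma~\ref{lem:apply}($\Leftarrow$) is unchanged.

Lemma~\ref{lem:apply}($\Rightarrow$) is used only in the Key Lemma, at the type $\rho \to \rho'$ under consideration. We may add there the assumption that $\rho$ is substitutive, since the induction on types provides it. Suppose then that $V \sqsubseteq W$ and $V\,U \models \Phi$. By Lemma~\ref{lem:define}, choose $\psi$ with $\den{\psi} = \{U' \mid U \sqsubseteq U'\}$. Substitutivity of $\rho$, applied to the term $V\,x$, shows that $V \models (\psi \mapsto \Phi)$. Hence $W \models (\psi \mapsto \Phi)$. As $U \models \psi$, we conclude that $W\,U \models \Phi$.
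\end{proof}

\section{Discussion and related work}\label{sec:discussion}

The language, the logics and the statements of both theorems are due to Simpson and Voorneveld~\cite{SV}, who adapted the openness and decomposability conditions from Johann, Simpson and Voigtl\"ander~\cite{JSV}. Our Lemmas~\ref{lem:stack}, \ref{lem:define}, \ref{lem:apply} and~\ref{lem:node} are standard facts with counterparts in~\cite{SV}. In particular, Lemma~\ref{lem:define} is the usual distinguishing-formula construction of Hennessy and Milner~\cite{HM}. The contribution here is the route to compatibility through Lemmas~\ref{lem:sequence} and~\ref{lem:key} and Proposition~\ref{prop:subst}.

To our knowledge, earlier proofs of Theorem~\ref{thm:main} all rest on Howe's method~\cite{Howe,DGL}, as does Voorneveld's quantitative generalisation~\cite{Voorneveld}. Howe's Key Lemma is also proved by induction on evaluation, but it concerns an auxiliary relation, the Howe closure, and requires a case for each term constructor. Our Key Lemma compares two instances of a single configuration. All ordinary reductions, including the unfolding of $\fix$, thus fall under one case. Negation needs only the exchange of $V$ and $W$. Applicative similarity and bisimilarity play no role, although their compatibility follows from Theorem~\ref{thm:main} through their logical characterisations~\cite[Theorem 2]{SV}.

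The closest precedents for our method are the \emph{context lemmas}, beginning with Milner's for typed $\lambda$-calculi~\cite{Milner}. The technique of treating the occurrence of a hole in head position separately from its other occurrences comes from this tradition. It appears in Abramsky and Ong's treatment of the lazy $\lambda$-calculus~\cite{AO}, following Berry, and in Mason and Talcott's \emph{ciu} theorem for call-by-value with effects~\cite{MT}. Curzi and Pagani~\cite{CP} use a context lemma in place of Howe's method for probabilistic head reduction.

Two further points are needed in the present setting. First, ciu equivalence is closed under evaluation contexts by definition, whereas $\sqsubseteq$ is not. Lemma~\ref{lem:sequence} obtains the closure we need from substitutivity at a smaller type. Second, the conclusion of a context lemma concerns contextual equivalence, which can be strictly coarser than the equivalences considered here~\cite[Section 7]{SV}. We must preserve infinitary formulas, whose truth need not be witnessed by any finite evaluation. Placing the induction on formulas outside the induction on evaluation means that Scott-openness is applied to only one modality at a time.

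Finally, the argument depends on the result type of a function being smaller than its own type. This holds for the language of Theorem~\ref{thm:main}, general recursion included. It fails for untyped languages, such as that of~\cite{DGL}, and in the presence of recursive types. For these, Howe's method applies and the present proof does not.

\end{document}
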